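\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}

\DeclareMathOperator{\diag}{diag}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\tp}{^{\intercal}}

\begin{document}

\title{A Short Proof That Precoding and Interference Cancellation Achieve
Capacity Under Polarization-Dependent Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shehadeh and Kschischang showed that a fixed precoder and one stage of
interference cancellation turn a channel with polarization-dependent loss
(PDL) into two scalar Gaussian channels whose guaranteed rates add up to the
compound capacity. Their proof evaluates $4\times4$ and $8\times8$ covariance
matrices, separately for real and complex channels. We give a proof in which
no such matrix is written down. Each channel use is equalized on its own
before the precoder is undone, and the noise statistics then follow from the
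fact that a $2\times2$ matrix has the same trace in every orthonormal basis.
The argument is exact at every signal-to-noise ratio (SNR), and it treats the
real and complex models at once.
\end{abstract}

\section{Overview}

\IEEEPARstart{P}{olarization}-dependent loss (PDL) gives the two
polarizations of a coherent optical link unequal gains, along axes that the
transmitter does not know. Shehadeh and Kschischang \cite{SK} modelled this as
a \textit{compound channel} and reduced it, with no loss of rate, to scalar
additive white Gaussian noise (AWGN) channels. Their receiver combines linear
minimum mean square error (LMMSE) equalization with successive interference
cancellation (SIC). The purpose of this paper is to give a simpler proof of
their theorem.

Let $s>0$ be the SNR, and let the two power gains be $1\pm\gamma$, where
$|\gamma|\leq\alpha<1$ and the transmitter knows only $\alpha$. Put
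$C(s)=\frac12\log_2(1+s)$ and
\begin{align}
	C_\gamma(s) &= C((1+\gamma)s)+C((1-\gamma)s)\text{,}\label{Cgamma}\\
	\rho_\gamma &= s-\frac{\gamma^2s^2}{1+s}\text{.}\label{rho}
\end{align}
The theorem of \cite{SK} makes three assertions, for both real- and
complex-valued channels.
\begin{itemize}
	\item[(a)] The compound capacity is $C_\alpha(s)/2$ bits per real
	dimension.
	\item[(b)] A fixed orthogonal precoder sends two layers of equal size over
	two channel uses so that, with Gaussian inputs and LMMSE-SIC, the layers
	see AWGN channels with SNRs $\rho_\gamma\geq\rho_\alpha$ and $s$. The
	noise is white within each layer, and
	\begin{equation}\label{sum}
		C(\rho_\alpha)+C(s)=C_\alpha(s)\text{,}
	\end{equation}
	so two codes for the scalar AWGN channel achieve the capacity.
	\item[(c)] With zero-forcing (ZF) in place of LMMSE, the SNRs are
	$(1-\gamma^2)s$ and $s$, the inputs need not be Gaussian, and the loss in
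	rate is $\mathcal{O}(s^{-1})$.
\end{itemize}

Our proof rests on one observation. The precoder makes the two channel uses
\textit{complementary}, in that whatever direction is strong in one is weak in
the other. The first layer averages their estimation errors, and the second
layer averages their gains. Both averages are white. The two values of
$1+\text{SNR}$ that result are the \textit{harmonic} and \textit{arithmetic}
means of the numbers $1+(1\pm\gamma)s$, and these two means have the same
product as the numbers themselves.

Section \ref{Existing} identifies what we take from earlier work. Section
\ref{Capacity} fixes the model, proves (a), and recalls two facts about
Gaussian estimation. Section \ref{Scheme} proves (b) and (c). Section
\ref{Practical} recovers the SNR penalties and the error bound of \cite{SK},
and Section \ref{Conclusion} concludes.

\section{Existing Proofs and Techniques}\label{Existing}

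\subsection{The Original Proof}

The scheme and the theorem are both due to \cite{SK}. The proof there
multiplies the precoder into the channel, which gives a $4\times4$ matrix in
two parameters for the real model and an $8\times8$ matrix in three parameters
for the complex model. It then forms the ZF and LMMSE equalizers of these
matrices and evaluates the signal, noise, and cross-covariance matrices in
each of the four cases. The later letter \cite{SK2} gives simulations and a
variant of the scheme, and it relies on \cite{SK} for optimality. We know of
no other proof.

The appendix of \cite{SK} explains the design by orthogonal designs and by the
arithmetic and harmonic means of $1\pm\gamma$. That explanation concerns ZF at
high SNR and is not used in the proof. We borrow the two means from it, but
apply them to $1+(1\pm\gamma)s$, where they give the exact result. What makes
this possible without calculation is to equalize \textit{before} undoing the
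precoder.

\subsection{Alamouti Codes and Linear Equalization}

The map $\bv T$ used below is Alamouti's \cite{Alamouti}, and identity
\eqref{key} is a form of the orthogonality of his code. It is known that the
Alamouti structure survives linear suppression of one Alamouti signal by a
receiver that wants another \cite{NSC,TC}. It is also known that precoding can
spread the error of a linear equalizer evenly over the data symbols; see
\cite{pairwise} for PDL and \cite{Rajan} for space--time codes. The facts in
Section \ref{Induced} belong to the standard theory of LMMSE-SIC
\cite{CDEF}, \cite[Chapter~8]{TV}, and we include their short proofs.

\section{Capacity of a PDL-Impaired Channel}\label{Capacity}

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$. We identify $\mathbb F^2$ with
$\mathbb R^d$, where $d=2$ or $d=4$. A $2\times2$ matrix over $\mathbb F$ then
acts as a real $d\times d$ matrix, and its conjugate transpose acts as the
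transpose. Covariances, and coordinates such as $X_i$, always refer to
$\mathbb R^d$. We write $\bv I$ for the identity on this space.

\subsection{Model and Compound Capacity}

The channel is
\begin{equation}\label{model}
	\bv Y=\bv M\bv X+\bv Z\text{,}\quad
	\bv M=\diag\big(\sqrt{1+\gamma},\sqrt{1-\gamma}\big)\,\bv Q\text{,}
\end{equation}
where $\bv Z\sim\mathcal N(\bv 0,\bv I)$ is independent of $\bv X$, and
$\mathbb E\|\bv X\|^2\leq ds$. The parameter $\gamma$ ranges over
$[-\alpha,\alpha]$. In the real model, $\bv Q$ ranges over the rotations
$\bv R_\theta$ of the plane. In the complex model, it ranges over the matrices
$\bv R_\theta\diag(e^{i\phi},e^{-i\phi})$. For (a)--(c), all that matters is
that $\bv Q$ is unitary and that $\bv Q=\bv I$ is allowed. The matrix $\bv M$
stays fixed during transmission and is known only to the receiver. As in
\cite{SK}, the compound capacity per channel use is
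$\max_{\bv X}\min_{\bv M}I(\bv X;\bv Y)$.

Define $\lambda_\pm=1+(1\pm\gamma)s$. The arithmetic and harmonic means of
these two numbers are
\begin{equation}\label{means}
	\mathsf A=1+s\text{,}\qquad
	\mathsf H=\frac{\lambda_+\lambda_-}{\mathsf A}
	=\frac{(1+s)^2-\gamma^2s^2}{1+s}=1+\rho_\gamma\text{.}
\end{equation}
Taking logarithms in $\mathsf H\mathsf A=\lambda_+\lambda_-$ gives
$C(\rho_\gamma)+C(s)=C_\gamma(s)$, and in particular \eqref{sum}. Both
$\rho_\gamma$ and $C_\gamma(s)$ decrease as $|\gamma|$ grows.

If $\bv X\sim\mathcal N(\bv 0,s\bv I)$, then $\bv Q\bv X$ has the same law,
and its coordinates pass through $d$ parallel scalar channels, half of them
with each gain. Hence
\begin{equation}\label{white}
	\min_{\bv M}I(\bv X;\bv Y)
	=\min_{\gamma}\tfrac d2C_\gamma(s)=\tfrac d2C_\alpha(s)\text{.}
\end{equation}
Now take any admissible input and put $p_i=\mathbb E[X_i^2]$. When
$\bv Q=\bv I$, the usual bound for parallel Gaussian channels
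\cite[Chapter~9]{CT} reads $I(\bv X;\bv Y)\leq\sum_iC(g_ip_i)$, where
$g_i=1\pm\gamma$ is the power gain of coordinate $i$. Averaging this over
$\gamma=\alpha$ and $\gamma=-\alpha$ gives
\begin{equation*}
	\min_{\bv M}I(\bv X;\bv Y)\leq\tfrac12\sum_{i=1}^dC_\alpha(p_i)
	\leq\tfrac d2C_\alpha(s)\text{,}
\end{equation*}
since $C_\alpha$ is concave and increasing and $\sum_ip_i\leq ds$. With
\eqref{white}, this proves (a).

\subsection{AWGN Channels Obtained from LMMSE Estimates}\label{Induced}

For jointly Gaussian vectors of mean zero, the LMMSE estimate is the
conditional mean, and its error is independent of the observation. We need two
facts about it.

First, let $\bv X\sim\mathcal N(\bv 0,s\bv I)$ in \eqref{model}. A scalar
channel with power gain $g$ leaves an error of variance $s/(1+gs)$. Applied to
the coordinates of $\bv Q\bv X$, this shows that the error in estimating
$\bv X$ from $\bv Y$ has covariance
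\begin{equation}\label{mmse}
	\bv Q\tp\diag(s/\lambda_+,\,s/\lambda_-)\,\bv Q\text{.}
\end{equation}

Second, \textit{a white error means an AWGN channel}. Suppose that the LMMSE
estimate $\widehat{\bv U}$ of $\bv U\sim\mathcal N(\bv 0,s\bv I)$ from a
jointly Gaussian observation has error covariance $(s/h)\bv I$, with $h>1$.
Put $\beta=1-1/h$. The error is orthogonal to the estimate, so
$\mathbb E[\widehat{\bv U}\bv U\tp]
=\mathbb E[\widehat{\bv U}\widehat{\bv U}\tp]=\beta s\bv I$. The Gaussian
vector $\bv N=\widehat{\bv U}/\beta-\bv U$ is therefore uncorrelated with
$\bv U$ and has covariance $(s/\beta-s)\bv I$. In other words,
\begin{equation}\label{awgn}
	\widehat{\bv U}/\beta=\bv U+\bv N\text{,}\qquad
	\bv N\sim\mathcal N\Big(\bv 0,\frac{s}{h-1}\bv I\Big)\text{,}
\end{equation}
with $\bv N$ independent of $\bv U$. This is $d$ independent uses of a scalar
AWGN channel with SNR $h-1$.

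\section{Optimal Scheme for Real- and Complex-Valued PDL Channels}
\label{Scheme}

\subsection{Setup}

Define $\bv T(x_1,x_2)=(\bar x_2,-\bar x_1)$ on $\mathbb F^2$. This map is
linear over $\mathbb R$ and preserves length, so it is an orthogonal
$d\times d$ matrix. Two independent layers $\bv U,\bv V\in\mathbb F^2$, each
of power $s$ per real coordinate, are sent in two channel uses as
\begin{equation}\label{precoder}
	\bv X=\frac{\bv U+\bv V}{\sqrt2}\text{,}\qquad
	\bv X'=\bv T\,\frac{\bv U-\bv V}{\sqrt2}\text{.}
\end{equation}
The outputs are $\bv Y=\bv M\bv X+\bv Z$ and $\bv Y'=\bv M\bv X'+\bv Z'$. The
map \eqref{precoder} is orthogonal, and it is undone by
\begin{equation}\label{undo}
	\bv U=\frac{\bv X+\bv T\tp\bv X'}{\sqrt2}\text{,}\qquad
	\bv V=\frac{\bv X-\bv T\tp\bv X'}{\sqrt2}\text{.}
\end{equation}

Both precoding matrices of \cite{SK} are instances of \eqref{precoder}. If
$u_1,u_2,\dots$ denote the real data symbols of that paper, its $4\times4$
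matrix corresponds to $\bv U=(u_1,u_2)$ and $\bv V=(u_3,u_4)$. Its $8\times8$
matrix corresponds to $\bv U=(u_1-iu_2,\,u_3-iu_4)$ and
$\bv V=(u_5-iu_6,\,u_7-iu_8)$.

The one property of $\bv T$ that we need is the following. \textit{If $\bv K$
is a Hermitian $2\times2$ matrix over $\mathbb F$ with eigenvalues $a$ and
$b$, then}
\begin{equation}\label{key}
	\frac{\bv K+\bv T\tp\bv K\bv T}{2}=\frac{a+b}{2}\,\bv I\text{.}
\end{equation}
To prove it, let $\bv x\in\mathbb F^2$ be a unit vector. Its inner product
with $\bv T\bv x$ is $\bar x_1\bar x_2-\bar x_2\bar x_1=0$, so $\bv x$ and
$\bv T\bv x$ form an orthonormal basis of $\mathbb F^2$. The values of the
quadratic form of $\bv K$ at these two vectors thus add up to the trace $a+b$.
The two sides of \eqref{key} are therefore real symmetric matrices with the
same quadratic form, and so they are equal.

Suppose now that we estimate $\bv X$ and $\bv X'$ with independent errors,
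each distributed as $\mathcal N(\bv 0,\bv K)$, and substitute the estimates
into \eqref{undo}. The error in either layer is then Gaussian, and its
covariance is the left side of \eqref{key}. Thus \textit{undoing the precoder
leaves each layer with a white error whose variance is the average of the
eigenvalues of $\bv K$}.

\subsection{ZF and ZF-SIC}\label{ZF}

Apply $\bv M^{-1}$ to each of $\bv Y$ and $\bv Y'$. The errors
$\bv M^{-1}\bv Z$ and $\bv M^{-1}\bv Z'$ are independent, and their covariance
$(\bv M\tp\bv M)^{-1}$ has eigenvalues $1/(1\pm\gamma)$. The average of these
is $1/(1-\gamma^2)$. After \eqref{undo}, the layer $\bv U$ therefore sees an
AWGN channel with SNR $(1-\gamma^2)s$.

Once $\bv U$ is decoded, subtracting its contribution from the two outputs
leaves
\begin{equation*}
	\bv B\bv V+\begin{bmatrix}\bv Z\\\bv Z'\end{bmatrix}\text{,}
	\qquad\text{where}\quad
	\bv B=\frac1{\sqrt2}\begin{bmatrix}\bv M\\-\bv M\bv T\end{bmatrix}\text{.}
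\end{equation*}
The matrix $\bv B\tp\bv B$ is the left side of \eqref{key} for
$\bv K=\bv M\tp\bv M$, whose eigenvalues $1\pm\gamma$ average to $1$. So
$\bv B\tp\bv B=\bv I$, and multiplication by $\bv B\tp$ returns $\bv V$ plus
noise distributed as $\mathcal N(\bv 0,\bv I)$. The layer $\bv V$ sees an AWGN
channel with SNR $s$.

Neither step used the distribution of the inputs. Since
$\rho_\alpha-(1-\alpha^2)s=\alpha^2s/(1+s)$ is bounded, the guaranteed sum
$C((1-\alpha^2)s)+C(s)$ is within $\mathcal O(s^{-1})$ of \eqref{sum}. This
proves (c).

\subsection{LMMSE and LMMSE-SIC}\label{LMMSE}

Let $\bv U$ and $\bv V$ be independent and distributed as
$\mathcal N(\bv 0,s\bv I)$. Since the precoder is orthogonal, the same is true
of $\bv X$ and $\bv X'$. The pairs $(\bv X,\bv Y)$ and $(\bv X',\bv Y')$ are
then independent. It follows that the LMMSE estimate of $\bv U$ from
\textit{both} outputs is obtained by estimating $\bv X$ from $\bv Y$,
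estimating $\bv X'$ from $\bv Y'$, and substituting into \eqref{undo}. The two
errors are independent with covariance \eqref{mmse}, so the error in $\bv U$
is white with variance
\begin{equation*}
	\frac12\left(\frac{s}{\lambda_+}+\frac{s}{\lambda_-}\right)
	=\frac{s}{\mathsf H}\text{.}
\end{equation*}
By \eqref{awgn} and \eqref{means}, the layer $\bv U$ sees an AWGN channel with
SNR $\mathsf H-1=\rho_\gamma$. The cancellation step is that of Section
\ref{ZF}, and gives $\bv V$ an AWGN channel with SNR $s$.

One code can thus be spread over the coordinates of $\bv U$ at any rate below
$C(\rho_\alpha)$, and another over those of $\bv V$ at any rate below $C(s)$.
By \eqref{sum}, the two rates average to the capacity in (a). This proves (b)
and completes the proof of the theorem.

In \cite{SK}, optimality is also expressed by saying that the worst case may
be taken term by term in the chain rule. That form follows at once. Write
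$\bv W=(\bv Y,\bv Y')$ and $U^{i-1}=(U_1,\dots,U_{i-1})$, and take all minima
over $\bv M$. Then
\begin{align*}
	dC_\alpha(s)
	&\leq\sum_{i=1}^d\big[\min I(U_i;\bv W)+\min I(V_i;\bv W,\bv U)\big]\\
	&\leq\sum_{i=1}^d\big[\min I(U_i;\bv W,U^{i-1})\\
	&\qquad\qquad+\min I(V_i;\bv W,\bv U,V^{i-1})\big]\\
	&\leq\min I(\bv U,\bv V;\bv W)=dC_\alpha(s)\text{.}
\end{align*}
The first step is (b) with data processing, the second adds observations, the
third is the chain rule for independent inputs, and the last is \eqref{white}
for two channel uses. Equality therefore holds throughout. This gives the
identities $(\star)$ and $(\star\star)$ of \cite{SK}, together with the
stronger forms stated there.

\section{Performance and Practical Considerations}\label{Practical}

\subsection{SNR Penalties}

The scheme is compared in \cite{SK} with two baselines, both with white
Gaussian inputs. We recover them here, although the theorem does not depend on
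them.

Under \textit{non-joint coding}, each polarization carries its own codeword.
ZF leaves a noise variance of at most $1/(1-\alpha)$ in each coordinate, so
the rate $C((1-\alpha)s)$ per real dimension is guaranteed. No more can be
guaranteed, because either polarization may be isolated and have gain
$1-\alpha$.

Under \textit{parallel decoding}, the benchmark is
$\min_{\bv M}\frac1d\sum_iI(X_i;\bv Y)$. Here
$I(X_i;\bv Y)=\frac12\log_2(s/e_i)$, where the $e_i$ are the diagonal entries
of \eqref{mmse}. These average to $s/\mathsf H$, and they are all equal when
$\bv Q=\bv R_{\pi/4}$. By Jensen's inequality, the benchmark is
$C(\rho_\alpha)$. The precoder attains it without cancellation, since the
estimation argument of Section \ref{LMMSE} applies equally to $\bv V$.

At high SNR, the rates per real dimension under non-joint coding, parallel
decoding, and SIC are thus $\frac12\log_2(gs)+\mathcal O(s^{-1})$ with
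\begin{equation*}
	g=1-\alpha\text{,}\qquad g=1-\alpha^2\text{,}\qquad
	g=\sqrt{1-\alpha^2}\text{,}
\end{equation*}
respectively. For $6$~dB of PDL ($\alpha=0.599$), the penalties
$10\log_{10}(1/g)$ are about $4$, $2$, and $1$~dB.

\subsection{Codes and Error Rates}

The receiver knows $\gamma$, so it can add noise to the first layer until that
layer has exactly its worst-case SNR. Each code then sees the same channel for
every $\bv M$. A frame is lost only if the first decoder fails, or the second
fails when given the true first codeword. The frame error rate is therefore at
most the sum of those of the two codes on their AWGN channels.

Under ZF-SIC this holds for arbitrary codes. Under LMMSE-SIC, the noise
$\bv N$ in \eqref{awgn} is a linear function of $\bv V$, $\bv Z$, and
$\bv Z'$. The first layer then sees an exact AWGN channel when $\bv V$ is
Gaussian, as it is in the Gaussian random coding ensemble. This is the same
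convention as in \cite{SK}.

\section{Conclusion}\label{Conclusion}

The optimality of the scheme of \cite{SK} follows from three applications of
the trace identity \eqref{key}: to the ZF error, to the channel gain, and to
the LMMSE error. The rotation angles never enter the argument, so the real and
complex models need no separate treatment. The proof also shows that the joint
LMMSE equalizer is an ordinary $2\times2$ equalizer, used twice and followed
by \eqref{undo}.

\appendix[On the Role of the Gain Constraint]

The argument shows exactly where the assumption of constant average gain is
needed. Replace $1\pm\gamma$ in \eqref{model} by any gains $g_1,g_2>0$, and
let $\mathsf A$ and $\mathsf H$ be the arithmetic and harmonic means of
$1+g_1s$ and $1+g_2s$. Section \ref{LMMSE} still gives the first layer an SNR
of $\mathsf H-1$. Identity \eqref{key} now gives
$\bv B\tp\bv B=\frac12(g_1+g_2)\bv I$, so the second layer has an SNR of
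$\mathsf A-1$. Over a compact class of such channels, the scheme guarantees
\begin{equation*}
	\tfrac14\big(\min\log_2\mathsf H+\min\log_2\mathsf A\big)
\end{equation*}
bits per real dimension, while the worst-case mutual information of a white
Gaussian input is $\frac14\min\log_2(\mathsf H\mathsf A)$. The two agree if
and only if some channel in the class minimizes both means. In the PDL model
this is automatic, since $\mathsf A$ is constant. The appendix of \cite{SK}
makes the corresponding observation about constant average gain at high SNR.

\begin{thebibliography}{10}

\bibitem{SK}
M.~Shehadeh and F.~R. Kschischang, ``A simple capacity-achieving scheme for
channels with polarization-dependent loss,'' arXiv:2208.04467, 2022.

\bibitem{SK2}
M.~Shehadeh and F.~R. Kschischang, ``Polarization-dependent loss mitigation
via orthogonal design precoding and interference cancellation,''
arXiv:2502.04533, 2025.

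\bibitem{Alamouti}
S.~M. Alamouti, ``A simple transmit diversity technique for wireless
communications,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~16, no.~8,
pp.~1451--1458, 1998.

\bibitem{NSC}
A.~F. Naguib, N.~Seshadri, and A.~R. Calderbank, ``Applications of space-time
block codes and interference suppression for high capacity and high data rate
wireless systems,'' in \emph{Proc. Asilomar Conf. Signals, Syst. Comput.},
1998.

\bibitem{TC}
C.~W. Tan and A.~R. Calderbank, ``Multiuser detection of Alamouti signals,''
\emph{IEEE Trans. Commun.}, vol.~57, 2009.

\bibitem{pairwise}
C.~Zhu, B.~Song, L.~Zhuang, B.~Corcoran, and A.~J. Lowery, ``Pairwise coding
to mitigate polarization dependent loss,'' in \emph{Proc. Opt. Fiber Commun.
Conf.}, 2015, paper W4K.4.

\bibitem{Rajan}
G.~Susinder Rajan and B.~Sundar Rajan, ``MMSE optimal algebraic space-time
codes,'' arXiv:cs/0702008, 2007.

\bibitem{CDEF}
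J.~M. Cioffi, G.~P. Dudevoir, M.~V. Eyuboglu, and G.~D. Forney, Jr., ``MMSE
decision-feedback equalizers and coding---Part I: Equalization results,''
\emph{IEEE Trans. Commun.}, vol.~43, no.~10, 1995.

\bibitem{TV}
D.~Tse and P.~Viswanath, \emph{Fundamentals of Wireless Communication}.
Cambridge University Press, 2005.

\bibitem{CT}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed.
Wiley, 2006.

\end{thebibliography}

\end{document}
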